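\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}
\def\D{\Delta}
\def\b{\beta}
\def\d{\delta}
\def\e{\varepsilon}
\def\si{\sigma}
\def\vp{\varphi}

\begin{document}

\title[$q$-reals with $\{-1,0,1\}$-Hankel determinants]
{Beyond the metallic numbers: a classification of $q$-real orbits with $\{-1,0,1\}$-Hankel determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

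\keywords{Hankel determinants, $q$-deformed real numbers, quadratic irrationals, continued fractions.}
\subjclass{Primary: 05A30, 11A55. Secondary: 11B37, 11C20.}

\begin{abstract}
The Hankel determinants of the $q$-deformed metallic numbers are periodic and take only the values $-1,0,1$. We show that seven further infinite families of quadratic irrationals, among them $\sqrt{13}$, $\sqrt{20}$ and $\sqrt{41}$, behave in the same way. We also prove that the list is complete: if an irrational number and all its descendants under the Euclidean algorithm have $\{-1,0,1\}$-Hankel determinants, then it is equivalent to a member of one of the eight families.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Morier-Genoud and Ovsienko~\cite{MGO1,MGO2} attached to each real number $x>0$ a power series $[x]_q$ with integer coefficients. For some $x$ the Hankel determinants of this series never leave the set $\{-1,0,1\}$, although its coefficients grow exponentially. The purpose of this paper is to find out how far this phenomenon extends and what causes it.

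\subsection{The metallic numbers}

For a series $f=\sum f_iq^i$ put
$$
\D^{(\ell)}_n(f)=\det\left(f_{\ell+i+j}\right)_{0\leq i,j<n},
\qquad \D_n=\D_n^{(0)},\qquad \D_0^{(\ell)}=1.
$$
Ovsienko and Pedon~\cite{OP} studied the metallic numbers $[\overline{d}]=[d;d,d,\ldots]$. They conjectured, and proved for $d=1,2$, that the sequences $\D^{(\ell)}$ with $0\leq\ell\leq d+1$ are periodic, take values in $\{-1,0,1\}$, and solve a Gale-Robinson recurrence. Han and Pedon~\cite{HP1} proved the conjecture by computing the Hankel continued fractions of~\cite{Han} explicitly. The next shifts were treated in~\cite{HP2,HY}.

All these papers concern the metallic numbers. To our knowledge, no other class of irrationals with such Hankel determinants was known, and no converse statement had been proved.

\subsection{The classification}

Call an irrational $y>0$ \emph{unimodular} if $\D_n([y]_q)\in\{-1,0,1\}$ for all~$n$. Deleting the first coefficient of $[y]_q$, for $y>1$, gives $[y-1]_q$. So a statement about several shifts of one series is a statement about several steps of the Euclidean algorithm.

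This leads to the following notion. The \emph{Euclidean orbit} $\cO(x)$ is the smallest set that contains $x$ and is stable under
$$
y\mapsto 1/y
\qquad\hbox{and}\qquad
y\mapsto y-1\quad(y>1).
$$
It is finite exactly when $x$ is quadratic.

\begin{table}[ht]
\begin{tabular}{l|l|l}
period $(d,\b)$ & condition & example\\ \hline
$(d)$ & none & $(1+\sqrt5)/2$\\
$(d,1)$ & $d\equiv1 \bmod 6$ & $(7+\sqrt{77})/2$\\
$(d,2)$ & $d\equiv2 \bmod 6$ & $4+\sqrt{20}$\\
$(d,c)$ & $c\equiv3\bmod 6$, \ $d\equiv c \bmod 2c$ & $(9+\sqrt{93})/2$\\
$(d,1,c-2,1)$ & $c\equiv3\bmod 6$, \ $d\equiv c-2 \bmod 2c$ & $(7+\sqrt{69})/2$\\
$(d,1,1)$ & $d\equiv1 \bmod 4$ & $(5+\sqrt{37})/2$\\
$(d,2,2)$ & $d\equiv2 \bmod 5$ & $6+\sqrt{41}$\\
$(d,1,1,1,1)$ & $d\equiv1 \bmod 5$ & $3+\sqrt{13}$
\end{tabular}
\medskip
\caption{The eight families.}\label{List}
\end{table}

\begin{thm}\label{Main}
\begin{enumerate}
\item Let $x=[\overline{d,\b}]$ with $(d,\b)$ in Table~\ref{List}. Then every $y\in\cO(x)$ is unimodular, and the sequence $\D_n([y]_q)$ is ultimately periodic. The $d+2$ sequences $\D^{(\ell)}([x]_q)$, $0\leq\ell\leq d+1$, consist of $-1,0,1$ only.
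\item Conversely, let $x>0$ be any irrational number such that every $y\in\cO(x)$ is unimodular. Then the continued fraction of $x$ is ultimately periodic, with a period in Table~\ref{List}.
\end{enumerate}
\end{thm}

Part (2) does not assume that $x$ is algebraic or that its partial quotients are bounded. Its hypothesis does involve the whole orbit. We do not classify individual unimodular numbers; see Section~\ref{ExSec}.

\subsection{Periodic Hankel determinants}

The periodicity has a single source, which operates outside Table~\ref{List} as well. For a tuple $\b=(b_1,\ldots,b_r)$ of positive integers, possibly empty, put
$$
N=b_1+\cdots+b_r,\qquad
F^\b=\lim_{n\to\infty}\bigl[\,[0;b_1,\ldots,b_r,n]\,\bigr]_q,
\qquad
\Psi^\b=\frac{F^\b}{1-(1-q)F^\b}.
$$
The limit is taken coefficientwise. It is a rational function, namely one of the two $q$-deformations~\cite{BBL} of $[0;b_1,\ldots,b_r]$.

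\begin{thm}\label{Per}
Let $\b$ be a palindrome, let $d\geq1$, and suppose that
\begin{equation}\label{Crit}
E(q):=\Psi^\b(q)-q^{d-1}\,\Psi^\b(q^{-1})\ \in\ \Z[q,q^{-1}].
\end{equation}
Then for $x=[\overline{d,\b}]$ and $0\leq\ell\leq d+1$ the sequence $\bigl|\D_n^{(\ell)}([x]_q)\bigr|$, $n\geq0$, has period $2\lcm(d+1,\,d+N)$. The signed sequence is ultimately periodic.
\end{thm}

For the metallic numbers $\b$ is empty, $\Psi^\b=0$, and \eqref{Crit} is trivially true. We thus recover, with a short proof, the values and the period $2d(d+1)$ found in~\cite{HP1}, though not the signs.

\medskip
\noindent\textbf{Method.}
We regard a Hankel determinant as a function of a finite word in two letters, and compute it from the \emph{middle} of the word. The basic Lemma~\ref{Mob} is a two-sided version of Hadamard's classical relation between the Hankel determinants of $f$ and $1/f$, and of Lemma~2.2 of~\cite{Han}. It is close in spirit to the frame relations for number walls~\cite{Lun,ANL}. We also use Jouteur's formula~\cite{Jou} for $[1/x]_q$.

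\medskip
\noindent\textbf{Organization.}
Section~\ref{RecSec} recalls what is needed about $q$-reals. Section~\ref{WordSec} gives formulas for the determinant of a word. Section~\ref{PerSec} proves Theorem~\ref{Per} and Theorem~\ref{Main}(1), and Section~\ref{ConvSec} proves Theorem~\ref{Main}(2). Section~\ref{ExSec} contains examples and an open question.

\section{$q$-deformed real numbers}\label{RecSec}

Throughout the paper,
$$
t=q^{-1},\qquad p=1-q+q^2,\qquad [n]=1+q+\cdots+q^{n-1},
$$
and a subscript on a series denotes a coefficient.

\subsection{Words}

Encode an irrational $y=[a_0;a_1,\ldots]>0$ by the infinite word $w=R^{a_0}L^{a_1}R^{a_2}\cdots$. The map $y\mapsto y-1$ deletes an initial $R$, and $y\mapsto1/y$ exchanges the two letters. So $\cO(y)$ consists of the suffixes of $w$ and of the exchanged word $\bar w$.

The series $[y]_q=[w]_q$ is determined by the rules~\cite{MGO2}
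\begin{equation}\label{Rules}
[Rw]_q=1+q[w]_q,\qquad [Lw]_q=\frac{q[w]_q}{1+q[w]_q},
\end{equation}
with matrices $\left(\begin{smallmatrix}q&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}q&0\\q&1\end{smallmatrix}\right)$. The first $m$ letters determine the series modulo~$q^m$. Changing the next letter from $L$ to $R$ increases the coefficient of $q^m$ by~$1$. For irrational $y$, Jouteur~\cite{Jou} proved that
\begin{equation}\label{Inv}
\left[1/y\right]_q=\frac{(q-1)[y]_q+1}{q[y]_q+1-q}.
\end{equation}

\subsection{Four series}

To an infinite sequence $(c,g,e,\ldots)$ of positive integers we attach
\begin{align*}
\vp&=1\big/\bigl[\,[c;g,e,\ldots]\,\bigr]_q, &
F&=\bigl[\,[0;c,g,e,\ldots]\,\bigr]_q,\\
\Psi&=\frac{F}{1-(1-q)F}, &
\Xi&=\frac{\vp-1}{q+(1-q)\vp}.
\end{align*}
Let a prime indicate that the first term has been deleted. By \eqref{Rules},
\begin{equation}\label{Rec}
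\frac1\vp=[c]+q^cF',\qquad
F=\frac{q^c}{q[c]+\vp'},\qquad
\Psi=\frac{q^c}{q[c-1]+q^{c+1}+\vp'}.
\end{equation}
With $z=1-(1-q)F$, formula \eqref{Inv} gives
\begin{equation}\label{Four}
\begin{aligned}
\vp&=1-q+p\Psi, & F&=q+p\,\Xi,\\
1/z&=1+(1-q)\Psi,\qquad & z/p&=1-(1-q)\Xi.
\end{aligned}
\end{equation}

Let $\vp^\b$ be the limit of $\vp$ for the sequences $(\b,g,\ldots)$ as $g\to\infty$. For a sequence $(\b,g,e,\ldots)$, the series $\vp,F,\Psi$ agree with $\vp^\b,F^\b,\Psi^\b$ in degrees $<N+g$, and
\begin{equation}\label{Dev1}
\vp_{N+g}=\vp^\b_{N+g}+(-1)^r.
\end{equation}
If $\b=(c)$ with $c\geq2$, or $\b=(1,f,1)$, we need one more term:
\begin{equation}\label{Dev2}
\vp=\vp^\b-q^{N+g}\,(1-kq+\cdots),\qquad
k=\begin{cases}3,& e=1,\\ 2,& e\geq2.\end{cases}
\end{equation}
Indeed, by \eqref{Rec} the leading correction is $-q^{N}\tilde F/[N]^2$ in both cases, where $\tilde F=q^g(1-(k-2)q+\cdots)$ is the series $F$ of $(g,e,\ldots)$.

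\section{Hankel determinants of words}\label{WordSec}

\subsection{Two-sided series}

Let $S=\sum_{k\in\Z}S_kq^k$, and let $i,j$ be integers with $j-i=2n-2$. Denote by $H(S;i,j)$ the absolute value of the $n\times n$ Hankel determinant with entries $S_i,\ldots,S_j$. Put $H=1$ if $n=0$ and $H=0$ if $n<0$.

\begin{lem}\label{Mob}
Let $u\in\Z((q))$ and $v\in\Z((t))$. Let $\gamma$ be a matrix over $\Z[q,t]$ with determinant $\pm q^k$ and second row $(C,D)$. Suppose that the lowest term of $Cu+D$ is $\pm q^\lambda$ and the highest term of $Cv+D$ is $\pm q^\mu$. If $C=0$, or if $\ord C+j+1\geq\lambda$ and $\deg C+i-1\leq\mu$, then
$$
H(u-v;\,i,\,j)=H(\gamma u-\gamma v;\ i+k-2\mu,\ j+k-2\lambda),
$$
where $\gamma$ acts by linear-fractional transformations.
\end{lem}

\begin{proof}
Consider the following groups of pairs $(P,Q)$ of Laurent polynomials:
\begin{align*}
\Lambda&=\{\ord Q\geq0,\ \ord(P-Qu)>j\},\\
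\Lambda'&=\{\deg Q<n,\ \deg(P-Qv)<i+n-1\}.
\end{align*}
Let $G=\Z[q,t]^2/(\Lambda+\Lambda')$. If $n<0$, projecting to $Q$ shows that $G$ is infinite. If $n\geq0$, every class contains a pair $(P,0)$. Hence $G$ is the cokernel of the map that sends a polynomial $Q$ of degree $<n$ to the coefficients of $Q(u-v)$ in degrees $i+n-1,\ldots,j$. In all cases $H(u-v;i,j)$ is the order of $G$, with $0$ standing for an infinite group.

For $(P^*,Q^*)=\gamma(P,Q)$ we have
$$
Q^*=(Cu+D)Q+C(P-Qu),\qquad
P^*-Q^*\gamma u=\pm q^k\,\frac{P-Qu}{Cu+D},
$$
and likewise for $v$. Under our hypotheses, $q^{-\lambda}\gamma$ therefore maps $\Lambda,\Lambda'$ onto the groups attached to the right-hand side.
\end{proof}

\subsection{Cutting a word}

Let $\omega=(\omega_k)_{k\in\Z}$ be a word in $R$ and $L$. For $j-i=2n-2\geq-2$, set
$$
\d_\omega(i,j)=\bigl|\D_n([\omega_i\omega_{i+1}\cdots]_q)\bigr|.
$$
This depends only on the factor $\omega_i\cdots\omega_j$, and we call it the \emph{determinant} of that factor. Put
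$$
u_k=[\omega_k\omega_{k+1}\cdots]_q,\qquad v_k=-t\,[\omega_{k-1}\omega_{k-2}\cdots]_t.
$$

\begin{lem}\label{Cut}
If $i-1\leq k\leq j+2$, then $\d_\omega(i,j)=H(u_k-v_k;\,i-k,\,j-k)$. A finite word and its reversal have the same determinant.
\end{lem}

\begin{proof}
For $k=i$ this is the definition. If $\gamma$ is the matrix of the letter $\omega_k$, then \eqref{Rules} gives $u_k=\gamma u_{k+1}$ and $v_k=\gamma v_{k+1}$. Lemma~\ref{Mob}, with $\lambda=\mu=0$, shows that the formulas for $k$ and $k+1$ agree when $i-1\leq k\leq j+1$. The formula for $k=j+1$ is the determinant of the reversed word.
\end{proof}

\subsection{The determinant around a run}

Suppose that $\omega_0=\cdots=\omega_{b-1}=X$ and $\omega_{-1},\omega_b\neq X$, where $b\geq0$. The lengths of the successive runs to the right and to the left form two sequences, the \emph{sides} of the run. We mark their series by $+$ and $-$, and define
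\begin{align*}
\cA&=[b]+q^bF^+(q)+tF^-(t),\\
\cB&=[b]+\Psi^+(q)+q^{b-1}\Psi^-(t),\\
\cC&=t[b+2]+q^{b+1}\Xi^+(q)+t^2\,\Xi^-(t).
\end{align*}
It follows from \eqref{Four} that
\begin{equation}\label{pB}
p\,\cB=q[b]+\vp^+(q)+q^{b+1}\vp^-(t),\qquad p\,\cC=q\cA.
\end{equation}

\begin{prop}\label{Run}
\begin{enumerate}
\item If $i\leq b+1$ and $j\geq-2$, then
$$
\d_\omega(i,j)=\begin{cases}H(\cA;\,i,\,j),&X=R,\\ H(\cC;\,i-1,\,j+1),&X=L.\end{cases}
$$
\item If $i\leq0$ and $j\geq b-1$, then
$$
\d_\omega(i,j)=\begin{cases}H(\cB;\,i+b,\,j-b),&X=R,\\ H(p\,\cB;\,i+b+2,\,j-b),&X=L.\end{cases}
$$
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose $k\in[0,b]$ with $i-1\leq k\leq j+2$ and use Lemma~\ref{Cut}. If $X=R$, then $u_k-v_k=q^{-k}\cA$. If $X=L$, then
$$
u_k=\frac{q^{b-k}}{q[b-k]+\vp^+(q)},\qquad
v_k=\frac{-t^{k+1}}{t+\cdots+t^k+\vp^-(t)}.
$$
For $\gamma=\left(\begin{smallmatrix}1&-1\\q&1-q\end{smallmatrix}\right)$ one finds
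\begin{align*}
-q\,\gamma u_k&=q+\cdots+q^{b-k}+q^{b-k+1}\Xi^+(q),\\
q\,\gamma v_k&=1+t+\cdots+t^{k+1}+t^{k+2}\,\Xi^-(t).
\end{align*}
The sum is $q^{-k}\cC$. Apply Lemma~\ref{Mob} with $\lambda=0$, $\mu=1$.

(2) Cut at $k=0$. If $X=R$, take $\gamma=\left(\begin{smallmatrix}1&0\\q-1&1\end{smallmatrix}\right)$. Then $\gamma u_0=q^{-b}([b]+\Psi^+)$ and $\gamma v_0=-t\Psi^-(t)$, with $\lambda=b$, $\mu=0$. If $X=L$, take $\gamma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $\gamma u_0=q^{-b}(q[b]+\vp^+)$ and $\gamma v_0=-q\vp^-(t)$, with $\lambda=b$, $\mu=-1$.
\end{proof}

The case $i=0$ of (2) deserves a separate statement. The determinants of the words that start with $X^b$ and continue along a given side are, apart from trivial values $0$ and $1$, the numbers
\begin{equation}\label{OneSide}
\bigl|\D_n^{(b)}(\Psi^+)\bigr|\quad(X=R),
\qquad\qquad
\bigl|\D_n^{(b+2)}(\vp^+)\bigr|\quad(X=L).
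\end{equation}

\section{Periodicity and the eight families}\label{PerSec}

\subsection{Trimming a word}

In this subsection $\b$ is a palindrome and \eqref{Crit} holds.

\begin{lem}\label{Key}
The series of the periodic sequence $(\b,d,\b,d,\ldots)$ satisfy
\begin{equation}\label{KeyEq}
\Psi=E+q^d+q^{d+1}\,\Xi.
\end{equation}
\end{lem}

\begin{proof}
In the coordinate $1-(1-q)[y]_q$, the maps $y\mapsto y+1$ and $y\mapsto1/y$ have matrices
$$
T=\begin{pmatrix}q&0\\0&1\end{pmatrix},\qquad
J=\begin{pmatrix}-p&p\\-q&p\end{pmatrix}.
$$
Put $W=JT^{b_1}J\cdots T^{b_r}J$. Then $z=1-(1-q)F$ satisfies $z=W(q^dz)$, and $W(0)=1-(1-q)F^\b$.

Both $T$ and $J$ become symmetric when multiplied on the left by $\operatorname{diag}(q,-p)$. Since $\b$ is a palindrome, the same holds for $W$. So $W=\left(\begin{smallmatrix}w_1&pw_2\\-qw_2&w_3\end{smallmatrix}\right)$, and the equation for $z$ reads
$$
\frac1z+\frac{q^{d+1}z}{p}=\frac1{W(0)}+\frac{q^{d+1}W(\infty)}{p}.
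$$

The involution $z\mapsto p/(qz)$ conjugates the maps $T$ and $J$ to the same maps with $q$ replaced by~$t$. Hence $qW(\infty)/p$ is obtained from $1/W(0)=1+(1-q)\Psi^\b$ by replacing $q$ by~$t$. The right-hand side is therefore $1+q^d+(1-q)E$. Substituting \eqref{Four} on the left gives \eqref{KeyEq}.
\end{proof}

Let $\omega$ be a bi-infinite word whose run lengths are periodic with period $(d,\b)$. The runs corresponding to the entry $d$ will be called \emph{marked}. Assume that one of them occupies the positions $0,\ldots,d-1$.

\begin{prop}\label{Trim}
Let $i\leq0$ and $j\geq d-1$. If $j-i<2d$, then $\d_\omega(i,j)\leq1$. Otherwise
$$
\d_\omega(i,j)=\d_{\bar\omega}(i+d+1,\ j-d-1).
$$
\end{prop}

\begin{proof}
The first claim follows from Proposition~\ref{Run}(2). Both sides of a marked run equal $(\b,d,\b,d,\ldots)$, and $E(q)+q^{d-1}E(t)=0$. So \eqref{KeyEq} gives
$$
\cB=[d]+q^d+t+q^{d+1}\Xi(q)+t^2\,\Xi(t)=\cC.
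$$
By \eqref{pB} we also have $p\,\cB=q\cA$. Now compare part (2) of Proposition~\ref{Run} for $\omega$ with part (1) for~$\bar\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Per}]
Take $\omega_0=R$. By Proposition~\ref{Run}(1),
\begin{equation}\label{Shift}
\bigl|\D_n^{(\ell)}([x]_q)\bigr|=\d_\omega(\ell,\,\ell+2n-2),\qquad 0\leq\ell\leq d+1.
\end{equation}
Put $M=2\lcm(d+1,d+N)$. Apply Proposition~\ref{Trim} backwards $M/(d+1)$ times, which is an even number, and then use that $\omega$ is $M$-periodic. For the pairs $(i,j)$ in \eqref{Shift} this gives
$$
\d_\omega(i,j)=\d_\omega(i-M,\,j+M)=\d_\omega(i,\,j+2M),
$$
which is the stated periodicity.

For the signs we use Theorem~1.1 of~\cite{Han}. It says that a series $f$ over a prime field with $A+Bf+Cf^2=0$, where $A,B,C$ are polynomials with $B(0)=1$, $C(0)=0$ and $C\neq0$, has ultimately periodic Hankel determinants. The series of a periodic word is fixed by a product of the matrices of \eqref{Rules}. So it satisfies such an equation modulo every prime, and so do its shifts. Our determinants are bounded, so reduction modulo a large prime loses nothing.
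\end{proof}

\subsection{Proof of Theorem~\ref{Main}(1)}

Formulas \eqref{Rec} give the following values. For the empty tuple, $\vp^\b=1-q$ and $\Psi^\b=0$.
$$
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|ccccc}
\b&(c)&(1,c-2,1)&(1,1)&(2,2)&(1,1,1,1)\\ \hline
\vp^\b&\dfrac1{[c]}&\dfrac{[c-1]}{[c]}&\dfrac1{1+q^2}&\dfrac{1+q^2}{[5]}&\dfrac{1+q+q^3}{[5]}\\
\Psi^\b&\dfrac{q^c}{p\,[c]}&\dfrac{q[c-2]+q^c}{p\,[c]}&\dfrac q{1+q^2}&\dfrac{q^2[2]}{[5]}&\dfrac{q[3]}{[5]}
\end{array}
$$
In the same order, $E$ equals
$$
\frac{q^c-q^d}{p\,[c]},\quad
\frac{q[c-2]+q^c-q^d(1+q^2[c-2])}{p\,[c]},
$$
$$
(1-q^{d-1})\Psi^\b,\quad (1-q^{d-2})\Psi^\b,\quad (1-q^{d-1})\Psi^\b.
$$
Under the conditions of Table~\ref{List} the denominators have simple roots, at which the numerators vanish. So \eqref{Crit} holds.

Let $\e_0,\e_1,\ldots$ be the coefficients of $(1-q)/p$. They repeat the pattern $1,0,-1,-1,0,1$. Then
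\begin{equation}\label{Psic}
\Psi^{(c)}_\si=\sum_{1\leq m\leq\si/c}\e_{\si-mc}.
\end{equation}
For $c\equiv3\bmod6$ this sequence has period $2c$: it consists of $c$ zeros followed by $\e_0,\ldots,\e_{c-1}$. In that case
\begin{equation}\label{Psi1f1}
\vp^{(1,c-2,1)}_\si=-\vp^{(c)}_{\si+1},\qquad
\Psi^{(1,c-2,1)}_\si=-\Psi^{(c)}_{\si+c+1}.
\end{equation}

\begin{lem}\label{Unim}
For every $\b$ in Table~\ref{List}, all Hankel determinants of $\Psi^\b$, and all those of $\vp^\b$ with shift $\geq2$, belong to $\{-1,0,1\}$.
\end{lem}

\begin{proof}
For $\b=(2,2)$ and $(1,1,1,1)$, the sequences are, up to sign and shift, the $5$-periodic sequences $1,0,-1,0,0$ and $1,-1,1,-1,0$. The determinants of size $\geq5$ vanish, and those of size $\leq4$ are checked directly.

By \eqref{Psi1f1} and periodicity, it remains to treat large shifts of $1/D$, where $D$ is $[c]$, $1+q^2$, $p$, $1+q^3$, or $p[c]$ with $c\equiv3\bmod6$. Determinants of size $>\deg D$ vanish. The others are rectangular Schur functions of the roots of $D$, by the Jacobi--Trudi formula. By the bialternant formula~\cite[I.3]{Mac}, each is up to sign the determinant, in the lattice $\Z[q]/(D)$, of $\deg D$ monomials whose exponents fill two intervals.

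For the first four choices of $D$, any $\deg D$ monomials are either dependent or a basis.

Let $D=p[c]$. The kernel of the projection to $\Z[q]/([c])$ is generated by $[c]$, and we identify it with $\Z[\zeta]$, $\zeta=e^{i\pi/3}$. If the $c+1$ exponents meet fewer than $c-1$ classes modulo $c$, the determinant is zero. Otherwise $c-1$ of the monomials project to a basis, and our determinant is that of two elements of the kernel. One of them is a difference $q^k(q^{mc}-1)$. The other is a second such difference or, if all classes are met, a sum of $c$ monomials of the form $q^k\bigl([s]+q^{mc}([c]-[s])\bigr)$.

Modulo $D$, the binomial $q^{mc}-1$ is $0$ for even $m$ and $(q-1)[c]$ for odd $m$. Accordingly the sum is $q^k[c]$ or $-q^{k+s}[c]$. So each of the two elements is $0$ or a power of $\zeta$, and their determinant is $0$ or $\pm1$.
\end{proof}

We now show, by induction on the length, that every factor of $\omega$ or $\bar\omega$ has determinant $\leq1$. If the factor contains a whole marked run, use Proposition~\ref{Trim}.

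Otherwise it lies in the word formed by two consecutive marked runs and the $N$ letters between them. Suppose it lies in a single run, or strictly inside these $N$ letters. Then it is a power of one letter, for each $\b$ in the table, and its determinant is $0$ or~$1$. In the remaining cases, possibly after reversal, it starts with $b\geq0$ letters of a marked run and continues along a side $(\b,d,\ldots)$ for at most $N+d$ letters. Then \eqref{OneSide} and Lemma~\ref{Unim} apply.

Thus every $y\in\cO(x)$ is unimodular. The claim about shifts follows from \eqref{Shift}, and ultimate periodicity follows from Han's theorem as above. \qed

\section{The converse. Proof of Theorem~\ref{Main}(2)}\label{ConvSec}

Suppose that every element of $\cO(x)$ is unimodular. We may assume $x=[a_0;a_1,\ldots]>1$. We call the $a_i$ \emph{terms}, and we only consider terms of large index.

All factors of the word of $x$, their exchanged words and their reversals have determinant $\leq1$. By \eqref{OneSide} and the $1\times1$ case of Proposition~\ref{Run}(2), the two sides of a term $d$ satisfy:
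\begin{itemize}
\item[(C1)] the Hankel determinants of $\Psi^\pm$ with shift $\leq d$, and those of $\vp^\pm$ with shift in $[2,d+2]$, belong to $\{-1,0,1\}$;
\item[(C2)] $\Psi^+_\si+\Psi^-_{d-1-\si}\leq0$ for $0\leq\si\leq d-1$;
\item[(C3)] $\vp^+_\si+\vp^-_{d+1-\si}\leq0$ for $1\leq\si\leq d$, and $\vp^\pm_{d+1}\leq0$.
\end{itemize}
The left side is finite, and the conditions apply to the coefficients that it determines. This causes no difficulty, since each contradiction below involves a bounded number of terms.

We will twice use the identity
\begin{equation}\label{Two}
\D^{(c+2)}_{c-1}\Bigl(\frac{q^c}{1+q^2+q^3+\cdots+q^c}\Bigr)=\pm2,\qquad c\geq3.
\end{equation}
By the classical relation $\D^{(2)}_{n-1}(1/A)=\pm\D_n(A)$ for $A_0=1$, the left-hand side is $\pm\D_c(1+q^2+\cdots+q^c)$. This is a Hessenberg determinant. Up to sign it equals the coefficient of $q^c$ in $1/([c-1]+q^c)$, which is $-2$.

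\subsection{Peaks and blocks}

Call a term a \emph{peak} if it has a smaller neighbor.

\begin{lem}\label{Blocks}
A peak exceeds both its neighbors by at least $4$. If $(a_i)$ is not ultimately constant, then it ultimately consists of peaks separated by \emph{blocks} of the form
$$
(c),\quad(1,1),\quad(1,1,1),\quad(1,1,1,1),\quad(2,2).
$$
\end{lem}

\begin{proof}
Let $d$ have neighbors $c<d$ and $a$. On the side of $c$ we have $\Psi_c=1$. By (C2), the series $\Psi=q^a+\cdots$ of the other side has a negative coefficient in degree $d-1-c$. So $d\geq a+c+2$.

Consequently peaks are not adjacent, and adjacent terms that are not peaks are equal. The term beyond $a$ is $\geq a$, so \eqref{Rec} gives $\Psi_{a+1}\geq0$. Hence $d\geq a+c+3$.

Now let a side of $d$ start with $r\geq2$ copies of $c$ followed by a peak. If $c=1$ and $r\geq5$, then $\vp=1-q^2+q^3-q^4+2q^5+\cdots$. If $c=2$ and $r\geq3$, then $\vp=1-q+q^2-q^3+q^5-2q^7+\cdots$. If $c\geq3$, then \eqref{Rec} shows that $\Psi$ agrees modulo $q^{3c}$ with the series in \eqref{Two}. Each case violates (C1).
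\end{proof}

Ultimately constant sequences give the first line of Table~\ref{List}, and we discard them. The coefficients of the blocks are listed below. A bar marks a period, and $\nu$ is the degree of the first negative coefficient of $\Psi^\b$.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|l|c}
\b&\vp^\b_1,\vp^\b_2,\ldots&\Psi^\b_0,\Psi^\b_1,\ldots&\nu\\ \hline
(1)&\overline{0}&\overline{0,1,1,0,-1,-1}&4\\
(2)&\overline{-1,1}&\overline{0,0,1,0,0,-1}&5\\
(c),\ c\geq3&\overline{-1,0,\ldots,0,1}&\hbox{see \eqref{Psic}}&c+2\\
(1,1)&\overline{0,-1,0,1}&\overline{0,1,0,-1}&3\\
(1,1,1)&\overline{0,-1,1}&\overline{0,1,0,0,0,-1}&5\\
(1,1,1,1)&\overline{0,-1,1,-1,1}&\overline{0,1,0,0,-1}&4\\
(2,2)&\overline{-1,1,-1,0,1}&\overline{0,0,1,0,-1}&4
\end{array}
$$
These values are valid for a side $(\b,g,\ldots)$ in degrees $<N+g$. Since $g\geq b_r+4$, this covers every coefficient that we quote from the table. The proof of Lemma~\ref{Blocks} shows that a peak $d$ with a neighbor $c$ on one side and a block $\b'$ on the other satisfies
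\begin{equation}\label{Size}
d\geq c+1+\nu(\b').
\end{equation}

For a side $(1,g,\ldots)$ with $g$ a peak, we have $\vp_\si=0$ for $1\leq\si\leq g$. Formulas \eqref{Rec} then give
\begin{equation}\label{After}
(\vp_{g+1},\ldots,\vp_{g+4})=
\begin{cases}
(-1,\,1,\,0,\,0)&\hbox{if the next block is $(1)$},\\
(-1,\,1,\,-1,\,{\geq}2)&\hbox{if it is a longer block of $1$'s},\\
(-1,\,0,\,{\geq}1,\,{\geq}0)&\hbox{otherwise}.
\end{cases}
\end{equation}

\subsection{One side of a peak determines the other}

Say that a peak $d$ is \emph{$\b$-regular} if $(d,\b)$ is in Table~\ref{List} and each side of $d$ starts with $\b$ followed by a term $\geq d$. Let $m(\b)$ be the modulus of the congruence on $d$ in that table. Note that $m(\b)\geq N$, with strict inequality when $r$ is odd.

\begin{lem}\label{Match}
Let $d$ be a peak with a side $(\b,h,\ldots)$ such that $N+h>d$. Assume that $\b$ is a block, or that $\b=(1,f,1)$ with $f<d$ and $f\equiv1\bmod6$. Then $d$ is $\b$-regular.
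\end{lem}

\begin{proof}
The series of the given side agree with those of $\b$ in degrees $\leq d$. Let $\vp,\Psi$ be the series of the other side. It starts with a block $\b'$, with first entry $c'$ and $\nu'=\nu(\b')$, followed by a peak~$g$. Condition (C3) reads
\begin{equation}\label{Rho}
\vp_\si\leq\rho_\si:=-\vp^\b_{d+1-\si},\qquad1\leq\si\leq d.
\end{equation}

\medskip
\noindent\textbf{Step 1: the other side starts with $\b$, and $(d,\b)$ is in Table~\ref{List}.}

\smallskip
(a) $\b=(1)$. Here $\rho=0$. Every other block has a positive coefficient $\vp_\si$ with $1\leq\si\leq\nu'+1$, so $\b'=(1)$. Then $\Psi_1=\Psi_2=1$, and (C2) gives $\Psi^\b_{d-2}=\Psi^\b_{d-3}=-1$. Thus $d\equiv1\bmod6$.

\smallskip
(b) $\b=(1,1)$. Here $\rho$ is a shift of $\overline{0,-1,0,1}$. So $\vp$ has a negative coefficient in $[1,4]$, which excludes $\b'=(1)$. It also has a negative coefficient at distance $2$ from each positive one. This excludes $(c')$ with $c'\geq2$, by degrees $c'$ and $c'+2$. It excludes $(2,2)$ by degrees $2,4$, and it excludes $(1,1,1)$ and $(1,1,1,1)$ by degrees $3,1$. Hence $\b'=(1,1)$ and $\rho_4=1$, that is, $d\equiv1\bmod4$. For later use, note that only degrees $\si\leq\nu'+1$ were needed.

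\smallskip
(c) $\b=(2,2)$ or $(1,1,1,1)$. Here $d\geq6$, and (C2) bounds $\Psi_\si$ by the sequence $-\Psi^\b_{d-1-\si}$. That sequence is a shift of the coefficients of $\Psi^\b$, with one $1$ and one $-1$ in each period of length~$5$. So $\nu'\leq4$, and the positive coefficients of $\Psi$ have congruent degrees modulo~$5$. This leaves $\b'=(2,2)$ or $(1,1,1,1)$. Both sequences then have sum zero on $[0,4]$, so they coincide there. This forces $\b'=\b$ and the congruence on~$d$.

\smallskip
(d) $\b=(c)$, $c\geq2$. Here $\rho_\si=1$ for $\si\equiv d$ and $\rho_\si=-1$ for $\si\equiv d+1$ modulo~$c$; all other values are~$0$. So the positive coefficients of $\vp$ in $[1,d]$ have degrees $\equiv d$, and each one of degree $<d$ is followed by $-1$. Also, $\vp$ has a negative coefficient in $[2,c+1]$.

In view of \eqref{Size}, this excludes $(1,1)$, $(1,1,1)$ and $(1,1,1,1)$, where $\vp_4$, $\vp_3$ and $\vp_5$ respectively are followed by~$0$. It excludes $(2,2)$, where $\vp_2=\vp_5=\vp_7=1$. If $\b'=(1)$, then $g\leq c$ and $g+4<d$, and every line of \eqref{After} gives a contradiction.

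So $\b'=(c')$ with $2\leq c'\leq c$. From $\vp_{c'}=\vp_{2c'}=1$ we get $c'=c$ and $c\mid d$. Next, $\Psi_c=1$ forces
\begin{equation}\label{Neg}
\Psi^\b_{d-1-c}\leq-1,
\end{equation}
so $d\geq3c$. For $c=2$, \eqref{Neg} means $d\equiv2\bmod6$.

For $c\geq4$, formula \eqref{Psic} violates (C1) unless $c\equiv3\bmod6$:
\begin{itemize}
\item if $c\equiv0$ or $5$, then $\Psi^\b_{2c}=2$;
\item if $c\equiv1$, then $\Psi^\b_{2c+2}=-2$;
\item if $c\equiv4$, the coefficients in degrees $2c-2,\ldots,2c$ are $-1,-1,1$, with Hankel determinant $-2$;
\item if $c\equiv2$, those in degrees $2c-4,\ldots,2c+2$ are $0,1,1,0,0,-1,-1$, with Hankel determinant~$2$.
\end{itemize}
Finally, for $c\equiv3\bmod6$, \eqref{Neg} means that $d/c$ is odd.

\smallskip
(e) $\b=(1,f,1)$ with $f\equiv1\bmod6$. This includes the block $(1,1,1)$. Put $c=f+2$. By \eqref{Psi1f1}, $\Psi^\b$ has period $2c$, with $\Psi^\b_{c-3}=0$, $\Psi^\b_f=1$, and $\Psi^\b_\si=0$ for $f<\si<2c-1$.

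Apply (C2) to $\Psi^\b_f=1$ to get $d-1-f>c'$. Then apply it to $\Psi_{c'}=1$ to get $d-1-c'\geq2c-1$. So $d\geq2c+1$.

Now $\rho_\si=-1$ for $\si\equiv d+1$ and $\rho_\si=1$ for $\si\equiv d+2$ modulo~$c$; all other values are~$0$. So the positive coefficients of $\vp$ in $[2,d]$ have degrees $\equiv d+2$, and each is preceded by $-1$. The table leaves only $\b'=(1,1,1)$ and $\b'=(1)$. In both cases $\Psi_1=1$, hence
\begin{equation}\label{Neg2}
\Psi^\b_{d-2}=-1.
\end{equation}

If $\b'=(1,1,1)$, then $\vp_3=\vp_6=1$, so $c=3$ and $\b'=\b$.

Let $\b'=(1)$. By \eqref{Neg2} we have $d\not\equiv-1\bmod c$. So $\rho$ takes the value $-1$ in $[1,c-1]$, and $n:=g+2\leq c$. Only the first line of \eqref{After} is possible. The side is therefore $(1,g,1,g',\ldots)$, and $\vp_n=1$.

Suppose $g'\leq n$. By \eqref{Dev2}, the coefficient of degree $n+g'+1\leq d$ is at least $k-1>0$. It must equal~$1$, so the corresponding coefficient of $\vp^{(1,g,1)}=[n-1]/[n]$ is $-1$. This means $g'=g$. But then $\vp_n$ and $\vp_{2n-1}$ are both positive, so $c$ divides $n-1<c$, which is absurd.

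Hence $g'>n$ and $\vp_{2n}=1$. This gives $n=c$, that is, $g=f$.

In either case the side starts with $\b$, and $\vp_c=1$ gives $d\equiv-2\bmod c$. Since $\Psi^\b_{2c-4}=0$, condition \eqref{Neg2} improves this to $d\equiv c-2\bmod2c$.

\medskip
\noindent\textbf{Step 2: the term following $\b$ is at least $d$.}
Write the other side as $(\b,g,\ldots)$, changing the meaning of $g$ if necessary. The congruence on $d$ gives $\rho_\si=\vp^\b_\si$ on $[1,d]$. We compare this with \eqref{Rho}.
\begin{itemize}
\item If $r$ is even, \eqref{Dev1} shows that $N+g>d$.
\item If $r$ is odd and $\b\neq(1)$, \eqref{Dev2} shows that $N+g\geq d$.
\item If $\b=(1)$, \eqref{After} shows that $g\geq d-2$.
\end{itemize}
In all cases $g>d-m(\b)$. If $g<d$, Step~1 applies to the peak $g$ and its side $(\b,d,\ldots)$. In case (e) this uses $g\geq d-c>f$. We get $g\equiv d\bmod m(\b)$, a contradiction. So $g\geq d$.

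The same argument with the two sides exchanged gives $h\geq d$.
\end{proof}

\subsection{Passing to a higher peak}

\begin{lem}\label{Jump}
Suppose that the sequence contains $\ldots,g,\b,f,\b,d,\ldots$, where $f$ is a $\b$-regular peak and $d>f$. Then $\b=(1)$, and $d$ is $(1,f,1)$-regular.
\end{lem}

\begin{proof}
Let $\vp,\Psi$ be the series of the left side $(\b,f,\b,g,e,\ldots)$ of~$d$. Recall that $g\geq f$.

\smallskip
\emph{The case $\b=(1)$.} Put $c=f+2$. If $d<c+g$, Lemma~\ref{Match} applies to $d$ with the tuple $(1,f,1)$, and we are done.

Suppose $d\geq c+g$. Then Lemma~\ref{Match} applies to the peak $g$, with the tuple $(1)$ if $g=f$ and with $(1,f,1)$ if $g>f$. Either way $e=1$. So $k=3$ in \eqref{Dev2}, and $\vp_{c+g+1}\geq2$, contrary to (C1).

\smallskip
From now on $\b\neq(1)$, and we look for a contradiction. If $d<N+f$, Lemma~\ref{Match} gives $d\equiv f\bmod m(\b)$, which is impossible. So $s:=d-f\geq N$.

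Let $F$ be the series of the periodic sequence $(\b,f,\b,f,\ldots)$. By \eqref{KeyEq} and \eqref{Four}, the series $\vp$ of that sequence differs from $q^{f+1}F$ by a polynomial of degree $f+1$. Our side has the same first $2N+2f$ letters. Therefore
\begin{equation}\label{Second}
\vp_{f+1+j}=F_j,\qquad1\leq j\leq2N+f-2.
\end{equation}
When $b_1=1$, \eqref{Rules} shows that $1-F$ is the series $\vp$ of $(b_2+1,b_3,\ldots)$.

\smallskip
\emph{The cases settled by the left side.}
\begin{itemize}
\item If $\b=(1,c-2,1)$, then $F_c=2$ by \eqref{Dev1}. Similarly $F_3=2$ for $(1,1,1,1)$. For $(2,2)$, \eqref{Rec} gives $F_4=-2$. Since $s\geq N$, each of these violates (C1).
\item If $\b=(c)$ with $c\geq3$, then $f\geq3c$, and $F$ agrees modulo $q^{c+f}$ with the series in \eqref{Two}. For $s=c$ we get $\vp_{d+1}=1$, against (C3). For $s>c$ we get $\D^{(f+c+3)}_{c-1}(\vp)=\pm2$, against (C1).
\end{itemize}

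It remains to treat $\b=(2)$ and $\b=(1,1)$. Let $\vp^+$ be the series of the right side of $d$. Let $\b'$ be its first block and $h$ the next peak. In both cases $\Psi_f=1$, so (C2) gives $s\geq\nu(\b')+1\geq4$. By (C3), $\vp^+_\si\leq\rho_\si:=-\vp_{d+1-\si}$.

\smallskip
\emph{The case $\b=(2)$.} Here $f\geq8$ is even, and \eqref{Rec} gives
$$
F=\frac{q^2}{1+q^2}-q^{f+2}(1-q-3q^2+\cdots).
$$
So $F_{f+3}=1$ and $F_{f+4}\geq2$. If $g>f$, then $\vp_{2f+4}=F_{f+3}+1=2$. If $g=f$, then $e=2$ by Lemma~\ref{Match}, and $\vp_{2f+5}=F_{f+4}\geq2$. By (C1), $d\leq2f+2$.

Thus, by \eqref{Second}, $\rho$ is a shift of $\overline{0,-1,0,1}$ on $[1,s]$, with $\rho_s=1$. Moreover $\rho_{s+1}=-1$. The argument of (b) above gives $\b'=(1,1)$, $4\mid s$, and $\rho=\vp^{(1,1)}$ on $[1,s]$. By \eqref{Dev1}, the first deviation of $\vp^+$ from $\vp^{(1,1)}$ is positive. So it does not occur in $[1,s]$, and $\vp^+_{s+1}\geq0>\rho_{s+1}$. This is a contradiction.

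\smallskip
\emph{The case $\b=(1,1)$.} Here $F_j=(-1)^{j+1}$ for $1\leq j\leq f+1$, and $F_{f+2}=2$. By (C1), $d\leq2f$. Thus
$$
\rho_\si=(-1)^{s-\si}\quad(1\leq\si\leq s),\qquad
(\rho_{s+1},\rho_{s+2},\rho_{s+3})=(0,-1,0).
$$
In particular $\vp^+_\si\leq0$ for all $1\leq\si\leq s+3$ with $\si\not\equiv s\bmod2$.

If $s$ is odd, then $\vp^+_2=\vp^+_4=-1$. So $\b'=(1,1,1,1)$, and $\vp^+_8=1$ is a contradiction.

If $s$ is even, then $\vp^+_1=\vp^+_3=-1$. The block $(2,2)$ is excluded by $\vp^+_5=1$, so $\b'=(2)$. Then $\vp_{s+2}^+\leq-1$ forces $h\leq s$. By \eqref{Dev2}, $\vp^+_{h+2}=(-1)^h-1$, so $h$ is even by (C1). But then $\vp^+_{h+3}=k-1>0$, again a contradiction.
\end{proof}

\subsection{End of the proof}

Take two consecutive peaks of large index. By Lemma~\ref{Match} the smaller one, say $f$, is $\b$-regular for some block~$\b$. Move to the right. The next peak is at least $f$, and if it equals $f$ then it is again $\b$-regular. If this always happens, the sequence is ultimately periodic with period $(f,\b)$.

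Otherwise Lemma~\ref{Jump} produces a $(1,f,1)$-regular peak $d$. Repeat the argument with $d$ and the tuple $(1,f,1)$. Lemma~\ref{Jump} now forbids any increase, so the sequence is ultimately periodic with period $(d,1,f,1)$. In both cases the period is in Table~\ref{List}. \qed

\section{Examples and an open question}\label{ExSec}

\begin{ex}
For $x=[\overline{7,1}]=\frac{7+\sqrt{77}}2$, the series $Z=1-(1-q)[x]_q$ satisfies $qZ^2-(1+q^9)Z+q^7p=0$, and
$$
[x]_q=1+q+\cdots+q^6+q^8-q^{15}+2q^{16}-2q^{17}+q^{18}+\cdots
$$
One has $\D_n=\pm1$ for $n\equiv0,1,7,8\bmod16$, and $\D_n=0$ otherwise.
\end{ex}

\begin{ex}
Since $3+\sqrt{13}=[\overline{6,1,1,1,1}]$, the series
$$
\bigl[\sqrt{13}\bigr]_q=1+q+q^2+q^4-q^5+2q^6-4q^7+7q^8-12q^9+21q^{10}-\cdots
$$
has all its Hankel determinants in $\{-1,0,1\}$. Their absolute values have period~$140$.
\end{ex}

\begin{ex}
Theorem~\ref{Per} applies to $[\overline{d,c}]$ whenever $c\mid d$, $6\mid d-c$ and $6\nmid c$. For instance, $[\overline{16,4}]=8+\sqrt{68}$ has ultimately periodic Hankel determinants, although by Theorem~\ref{Main} its orbit is not unimodular.
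\end{ex}

\begin{rem}
If \eqref{Crit} holds for two values of $d$, then the poles of $\Psi^\b$ are simple and are roots of unity. Theorem~\ref{Per} is thus related to the Kronecker fractions of Evans, Veselov and Winn~\cite{EVW}, that is, to $q$-rationals with cyclotomic denominators.
\end{rem}

The proof of Theorem~\ref{Main}(2) uses determinants that start at many different places in the continued fraction. It does not answer the following question, which we leave open. If a single sequence $\D_n([x]_q)$ is bounded and $x$ is irrational, must $x$ be equivalent to a number that satisfies \eqref{Crit}?

\end{document}
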